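\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\G}{\mathcal G}
\newcommand{\imp}{\Rightarrow}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\LJ}{\textsf{LJ}}

\title{Intuitionistic first-order proofs without syntax}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes characterized classical first-order validity by combinatorial proofs, which are lax fibrations of graphs. This paper obtains intuitionistic logic from the same objects. We prove that a formula in the full language $\wedge,\vee,\imp,\top,\bot,\forall,\exists$ is intuitionistically valid precisely when it has a combinatorial proof meeting a bracketing condition. The proof carries no additional data, and the condition is decidable in polynomial time.
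\end{abstract}

\section{Introduction}

A combinatorial proof of a formula $\varphi$ is a map $f:N\to\G(\varphi)$ from a linked graph $N$ to a graph associated with $\varphi$. Hughes \cite{Hug19} proved that a first-order formula has one exactly when it is classically valid, and left the intuitionistic case as an open question. Intuitionistic combinatorial proofs have been available for propositional conjunction and implication \cite{HHS19}, and for modal extensions of that fragment \cite{ACS21}. This paper treats the whole first-order language.

For example, the formulas
\[
\varphi_1=((\forall y\,py)\vee q)\imp\forall x\,(px\vee q),
\qquad
\varphi_2=(\forall y\,(py\vee q))\imp((\forall x\,px)\vee q)
\]
have the same graph, a triangle and three isolated vertices:
\[
(y\times\bar py\times\bar q)+x+px+q .
\]
The identity map, with links $\{\bar py,px\}$ and $\{\bar q,q\}$, is a combinatorial proof of both. Only $\varphi_1$ is intuitionistically valid.

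To separate them we equip the graph of a formula with \emph{boxes} and \emph{arrows}. A proof then determines a directed \emph{flow graph}, with a pair of brackets for each copy of a box. For $\varphi_1$ there is one box, and the flow graph can be written as
\[
[\quad x\quad y\quad\bar py\quad px\quad\bar q\quad q\quad]
\]
with every arc pointing right and none escaping the brackets, as in a Fitch-style derivation. For $\varphi_2$ there is also an inner box $\{x,px\}$. The path $x\to y\to\bar q\to q$ drags $q$ inside it, although $q$ is a conclusion of the outer box, so no such arrangement exists.

Our main result, Theorem~\ref{thm:main}, says that this test gives a sound and complete system for intuitionistic first-order logic. The arrangement is not part of the proof: it can be found in polynomial time whenever it exists (Theorem~\ref{thm:ptime}). The number of vertices needed is at most linear in the length of a cut-free sequent proof (Theorem~\ref{thm:complete}).

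\section{Notation and terminology}\label{sec:notation}

\paragraph{First-order logic.}
Formulas are built by $\wedge,\vee,\imp,\forall,\exists$ from atoms $pt_1\dots t_n$, $\top$ and $\bot$, without equality. We write $\neg\varphi$ for $\varphi\imp\bot$. Bound variables are kept distinct from each other and from free variables.

A Kripke model has a poset of worlds $w$ with non-empty, increasing domains $D(w)$. A function symbol denotes an operation on the union of the domains under which each $D(w)$ is closed. A predicate symbol denotes at $w$ a relation on $D(w)$, increasing with $w$. A formula is \defn{intuitionistically valid} if it is forced ($\Vdash$) at every world under every assignment in that world's domain. Equivalently, it is derivable in the cut-free calculus \LJ\ of \S\ref{sec:complete} \cite{Gen35,TvD88}.

\paragraph{Graphs.}
Write $G+H$ for disjoint union and $G\times H$ for the join, which adds all edges between $G$ and $H$. A \defn{cograph} has no induced path on four vertices; non-empty cographs are generated from single vertices by $+$ and $\times$ \cite{CLS81}. A \defn{module} is a vertex set such that each outside vertex is adjacent to all of it or none of it. It is \defn{strong} if every module meeting it contains it or is contained in it. A union of components of a module is a module, and each component of a disconnected module is strong. Two disjoint modules are joined by all possible edges or by none. A non-empty set $W$ \defn{induces a matching} if each vertex of $W$ has exactly one neighbour in $W$.

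\paragraph{Classical combinatorial proofs.}
We recall the definitions of \cite[\S\S3--6]{Hug19}. Consider a non-empty cograph whose vertices are \defn{binders}, labelled by variables, and \defn{literals}, labelled $p\vec t$, $\bar p\vec t$, $1$ or $0$. The \defn{scope} $S(b)$ of a binder is the least strong module containing $b$ and another vertex. Either $b$ is adjacent to all the rest of $S(b)$, and is \defn{existential}, or to none of it, and is \defn{universal}. The graph is a \defn{fograph} if the scope of each $x$-binder contains a literal and no other $x$-binder. An $x$-binder \defn{binds} the literals in its scope that contain $x$.

A \defn{skew bifibration} is a homomorphism $f$ of fographs that preserves labels, existential binders and binding, such that
\begin{itemize}
\item for every vertex $v$ and edge $f(v)w$, some neighbour $\tilde w$ of $v$, called a \defn{skew lifting}, has $f(\tilde w)$ not adjacent to $w$;
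\item if $c$ binds $f(l)$, then exactly one binder $b$ with $f(b)=c$ binds $l$.
\end{itemize}
We say that $v$ is \defn{over} $f(v)$.

Suppose the literals of a fograph, other than those labelled $1$, are partitioned into \defn{links}: non-adjacent pairs labelled $\bar p\vec s$ and $p\vec t$. Rename so that each binder has its own variable. A \defn{dualizer} $\delta$ substitutes terms for the existential variables so that $\vec s=\vec t$ in each link. A universal binder $x$ and an existential binder $y$ form a \defn{dependency} if $x$ occurs in $\delta(y)$ for every dualizer. A \defn{leap} is a link or dependency. The linked fograph is a \defn{fonet} if it has a dualizer and no vertex set induces a matching both in the fograph and in the graph of leaps. A \defn{combinatorial proof} is a skew bifibration from a fonet.

We use two results from \cite[\S10.1, \S14]{Hug19}.
\begin{itemize}
\item[(H1)] Every fonet has a dualizer $\delta$, the most general one, whose terms contain no existential variable, and in which a universal variable $x$ occurs in $\delta(y)$ only if $\{x,y\}$ is a dependency.
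\item[(H2)] Combinatorial proofs can be recognized, and their dependencies computed, in polynomial time.
\end{itemize}

\section{Boxed fographs}

View a formula $\varphi$ as a binary tree, in which a quantifier has its variable as left child and its body as right child. The nodes are \defn{positions}, and $t_1,t_2$ denote the children of $t$. The root is \defn{positive}. The left child of $\imp$ or $\forall$ has the sign opposite to its parent, and every other child has the sign of its parent. Inner positions are of two kinds:
\[
\begin{array}{lll}
\text{\defn{sums}:}&\text{positive }\vee,\imp,\forall,&\text{negative }\wedge,\exists;\\
\text{\defn{products}:}&\text{positive }\wedge,\exists,&\text{negative }\vee,\imp,\forall.
\end{array}
\]
The vertices of $\G(\varphi)$ are the leaves, two being adjacent when their least common ancestor is a product. Variables and positive atoms $p\vec t$ keep their labels, and a negative $p\vec t$ is labelled $\bar p\vec t$. Positive $\top$ and negative $\bot$ are labelled $1$, and the other constants $0$. This is Hughes's graph of the classical negation normal form of $\varphi$. Positive leaves are \defn{outputs} and negative leaves \defn{inputs}. The set $M_t$ of leaves at or below $t$ is a module.

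A \defn{chain} is a maximal sequence of positive $\imp$ and $\forall$ positions, each the right child of the previous one. Their left children are its \defn{hypotheses}, and the last right child is its \defn{conclusion}. Its \defn{box} is $M_t$, where $t$ is its first position. Every input lies in some box.

Positive positions have \defn{exits}, except for non-initial members of chains, and negative positions have \defn{heads}:
\[
\begin{array}{l|ccc}
&\text{leaf}&\wedge,\ \vee,\ \exists&\imp,\ \forall\\\hline
\ex(t)&\{t\}&\ex(t_1)\cup\ex(t_2)&\{\text{the box }M_t\}\\
\hd(t)&\{t\}&\hd(t_1)\cup\hd(t_2)&\hd(t_2)
\end{array}
\]

\begin{definition}
The \defn{boxed fograph} of $\varphi$ is $\G(\varphi)$ with its inputs, outputs and boxes, and with an \defn{arrow} from each exit of $t_1$ to each head of $t_2$, for every negative $\imp$ or $\forall$ position $t$.
\end{definition}

An output or box that is the tail of no arrow is an exit of the conclusion of the smallest box properly containing it, or of $\varphi$ if there is no such box.

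The boxed fograph forgets the order and bracketing of conjunctions and disjunctions, and the order of adjacent like quantifiers. It also identifies the two sides of each of
\begin{align*}
(A\wedge B)\imp C&=A\imp(B\imp C),&A\wedge\exists x\,B&=\exists x\,(A\wedge B),\\
(\exists x\,A)\imp B&=\forall x\,(A\imp B),&A\imp\forall x\,B&=\forall x\,(A\imp B).
\end{align*}
Our notion of proof depends only on the boxed fograph.

\section{Flow graphs and layouts}

A \defn{bracketed digraph} is a finite directed graph with distinguished arcs $o\to c$, called \defn{brackets}, no two of which share a node. We call $o$ the \defn{opener} and $c$ the \defn{closer}.

\begin{definition}
In a linear order on the nodes, an arc $u\to v$ \defn{escapes} the bracket $o\to c$ if $o\le u<c<v$. A \defn{layout} is a linear order in which all arcs point forward and none escapes a bracket.
\end{definition}

Since brackets are themselves arcs, their intervals $[o,c]$ in a layout are nested or disjoint.

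Let $f:N\to\G(\varphi)$ be a combinatorial proof. For a box $B$, group the vertices of $f^{-1}(B)$ according to their sets of neighbours outside $f^{-1}(B)$. The classes are the \defn{copies} of $B$; copies of different boxes count as different. If $B'\subset B$, each copy of $B'$ lies in a unique copy of $B$. We say $f$ \defn{respects boxes} if no edge joins two different copies of the same box. Every copy is then a module of $N$.

An \defn{item} is a vertex over an output, or a copy. Its \defn{image} is that output, or the box copied. Introduce new nodes $o_I,c_I$ for each copy $I$. The \defn{port} of an item is the vertex itself, or $c_I$ for a copy $I$.

\begin{definition}
Let $f$ respect boxes. Its \defn{flow graph} has as nodes the vertices of $N$, the nodes $o_I,c_I$, and a node $\fin$. It has the brackets $o_I\to c_I$ and the following arcs.
\begin{itemize}
\item[(F1)] Each link, directed from $\bar p\vec s$ to $p\vec t$, and each dependency, directed from its universal to its existential binder.
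\item[(F2)] $o_I\to v$ for each $v\in I$.
\item[(F3)] $b\to o_I$ whenever $b\notin I$ binds a literal of $I$.
\item[(F4)] An arc from the port of an item $e$ to a vertex $v$ adjacent to $e$, whenever there is an arrow from the image of $e$ to $f(v)$.
\item[(F5)] If the image of $e$ is the tail of no arrow, an arc from the port of $e$ to $c_I$. Here $I$ is the copy containing $e$ of the smallest box properly containing that image. If there is no such box, the arc goes to $\fin$.
\end{itemize}
\end{definition}

\section{Intuitionistic combinatorial proofs}\label{sec:icp}

\begin{definition}
A combinatorial proof is \defn{intuitionistic} if it respects boxes and its flow graph has a layout ending with $\fin$.
\end{definition}

For example, $\neg\neg(p\vee\neg p)$ has a proof with source $(p\times1_a)+(\bar p\times1_b)$. There is an outer copy $I$ and a copy $J=\{\bar p\}$, and a layout is
\[
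o_I\quad o_J\quad\bar p\quad p\quad1_a\quad c_J\quad1_b\quad c_I\quad\fin .
\]
The formula $\neg p\vee\neg\neg p$ has a classical proof with source $\bar p+(p\times1)$ and copies $\{\bar p\}$ and $\{p,1\}$. A layout would have to put $p$ in both intervals. But both closers have arcs to $\fin$, so neither interval can contain the other, and this proof is not intuitionistic.

\begin{theorem}[Soundness]\label{thm:sound}
Every formula with an intuitionistic combinatorial proof is intuitionistically valid.
\end{theorem}
\begin{proof}See \S\ref{sec:sound}.\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
A formula with a cut-free \LJ\ derivation of $n$ inferences, counting axioms, has an intuitionistic combinatorial proof whose source has at most $2n$ vertices.
\end{theorem}
\begin{proof}See \S\ref{sec:complete}.\end{proof}

Together they give the main result.

\begin{theorem}[Soundness \& Completeness]\label{thm:main}
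A first-order formula is intuitionistically valid if and only if it has an intuitionistic combinatorial proof.
\end{theorem}

Thus one kind of object serves for both logics: with the word ``intuitionistic'' dropped, this is the statement of \cite[Theorem~6.4]{Hug19}.

\section{Proof of the Soundness Theorem}\label{sec:sound}

Fix an intuitionistic combinatorial proof $f:N\to\G(\varphi)$, and write $N_t=f^{-1}(M_t)$. Given a countermodel, we shall read the layout from left to right, choosing a world for each copy and a value for each binder. This makes some literals \emph{bad}. The fonet condition will provide a maximal clique with no bad literal, while the failure of $\varphi$ will force a bad literal into it.

\subsection{Binders and cliques}

\begin{lemma}\label{lem:binders}
Let $b$ be a binder of $N$ over the variable of a quantifier position $t$.
\begin{itemize}
\item[(a)] If $v\in S(b)$ and $f(b)f(v)$ is an edge, then $bv$ is an edge.
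\item[(b)] $b$ is existential if and only if $t$ is a product.
\item[(c)] If $b$ is universal, its \defn{range} $R(b)=S(b)\cap N_t$ is a module with no edge to $N_t\setminus R(b)$.
\item[(d)] A module that meets $S(b)$ and does not contain $b$ lies in $S(b)$.
\item[(e)] If $b'\ne b$ and $f(b')=f(b)$, then $S(b)$ and $S(b')$ are disjoint and no edge joins them.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise $b$ is universal. A skew lifting $\tilde v$ of $f(b)f(v)$ at $b$ then lies outside $S(b)$, so it is adjacent to $v$. Hence $f(\tilde v)f(v)$ is an edge, a contradiction.

(b) One direction holds because $f$ preserves existentials. Suppose $t$ is a product and $b$ is universal. Take $w\in M_{t_2}$ and a skew lifting $\tilde w$ of $f(b)w$ at $b$. Since $M_t$ is a module, $f(\tilde w)\in M_t$. Since $\tilde w\notin S(b)$, it is adjacent to a literal $l\in S(b)$. So $f(l)$ is in $M_{t_2}$ or is adjacent to all of $M_t$. Either way $f(b)f(l)$ is an edge, contradicting (a).

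(c) If $z\in S(b)\setminus N_t$ were adjacent to a vertex of $R(b)$, then $f(z)$ would be adjacent to $f(b)$, contradicting (a). So $R(b)$ is a union of components of $S(b)$, hence a module. A vertex of $N_t\setminus R(b)$ adjacent to it would be adjacent to $b$, but $f(b)$ is isolated in $M_t$.

(d) This holds because $S(b)$ is strong.

(e) If the scopes met, one would contain the other, and so contain both binders. If an edge joined them, $bb'$ would be an edge with both ends over one vertex.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $Q$ be a maximal clique of $N$, and put $Q_t=Q\cap N_t$. If $t$ is a product and $Q_t\neq\emptyset$, then $Q_{t_1}$ and $Q_{t_2}$ are both non-empty.
\end{lemma}
\begin{proof}
Since $M_t$ is a module, skew liftings of edges within $M_t$ lie in $N_t$. We show, descending from the root, that each non-empty $Q_t$ is a maximal clique of $N_t$. This passes through sums immediately. Let $t$ be a product with $Q_t\ne\emptyset$. Skew lifting shows that $N_{t_1}$ and $N_{t_2}$ are non-empty. By symmetry, it suffices to show that no $z\in N_{t_1}\setminus Q$ is adjacent to all of $Q_{t_1}$.

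Choose such a $z$ with the most neighbours in $Q_t$. Some $v\in Q_{t_2}$ is not adjacent to $z$. A skew lifting $\tilde z$ of $f(v)f(z)$ at $v$ lies in $N_{t_1}$, and is adjacent to $v$ but not to $z$. If $u\in Q_t$ is adjacent to $z$, the path $z,u,v,\tilde z$ cannot be induced, so $u$ is adjacent to $\tilde z$. Thus $\tilde z$ is adjacent to all of $Q_{t_1}$ and has more neighbours in $Q_t$ than $z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $F$ be a set of literals of $N$ containing no link and no literal labelled $1$. Some maximal clique of $N$ avoids $F$ and contains no universal binder.
\end{lemma}
\begin{proof}
Let $L$ be the cograph induced by the literals, and suppose $F$ meets every maximal clique of $L$. Then $F$ contains a maximal independent set $C$ of $L$. This follows by induction on $L$: in a union $F$ meets all maximal cliques of both parts, and in a join it does so for at least one part.

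The link partner $m(v)$ of $v\in C$ is outside $C$, so it has a neighbour in $C$. Take a shortest cyclic sequence $v_1,\dots,v_k$ in $C$ with $m(v_i)$ adjacent to $v_{i+1}$. Here $k\ge2$, and by minimality $m(v_i)$ is adjacent to no other $v_j$. An edge $m(v_i)m(v_j)$ would give the induced path $v_{i+1},m(v_i),m(v_j),v_{j+1}$. So the $v_i$ and $m(v_i)$ induce a matching both in $N$ and in the graph of leaps, which is impossible in a fonet.

Hence a maximal clique $Q^-$ of $L$ avoids $F$. Extend it by binders to a maximal clique $Q$ of $N$. If $Q$ contained a universal binder $b$, then $Q^-$ would lie outside $S(b)$, and a literal of $S(b)$ could be added to $Q^-$.
\end{proof}

\subsection{Levels}

Fix a layout ending with $\fin$. The \defn{levels} are the copies and a symbol $*$. Put $I\preceq J$ if the interval of $I$ contains that of $J$, and make $*$ least. The levels form a tree. The level $\lambda(v)$ of a node is the innermost $I$ with $o_I\le v<c_I$, or $*$ if there is none. Thus $\lambda(c_I)$ is the parent of $I$. Since no arc escapes a bracket,
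\begin{equation}\label{eq:levels}
\begin{array}{ll}
u\to v\text{ implies }\lambda(u)\preceq\lambda(v)&\text{if $v$ is not a closer},\\
u\to c_I\text{ implies }\lambda(u)\preceq I,\\
u\to o_I\text{ implies }\lambda(u)\preceq\lambda(c_I).
\end{array}
\end{equation}
A \defn{witness binder} is a binder of $N$ over the variable of a negative $\exists$.

\begin{lemma}\label{lem:early}
The layout can be chosen with the following property. If $b$ is a witness binder of the quantifier $t$, and $h\in R(b)\setminus\{b\}$ is over a head of $t$, then $b<h$ and $\lambda(b)\preceq\lambda(h)$.
\end{lemma}
\begin{proof}
Arcs into $b$ are of kinds (F2) and (F4), and there is at least one. Each of their tails also has an arc to $h$. Indeed $R(b)$ is a module in $N_t$, so a copy containing $b$ contains $h$, and an item outside $N_t$ adjacent to $b$ is adjacent to $h$. Also, the tail of an arrow to $f(b)$ has arrows to all heads of $t$. No arc joins two witness binders.

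Remove all witness binders, and reinsert each $b$ directly after the last node $u$ with an arc to $b$. Break ties by putting outer quantifiers first. The new level of $b$ is $\lambda(u)$, which is $\preceq$ its old level, and $b$ has not moved right past any node other than a witness binder. So the arcs out of $b$ remain legal. An interval $[o,c)$ containing the tail of an arc into $b$ contained the old place of $b$, hence contains $u$. So the arcs into $b$ remain legal too. The arc $u\to h$ and the tie rule give the property.
\end{proof}

We assume this property from now on.

\subsection{Worlds and values}

For a set $U$ of vertices of $N$, let $t|U$ be the subformula at $t$ with each atom occurrence outside $f(U)$ replaced by $\bot$ if positive and by $\top$ if negative. We shall use \defn{monotonicity}: if $U\subseteq U'$, then $t|U$ implies $t|U'$ for positive $t$, and $t|U'$ implies $t|U$ for negative $t$.

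A \defn{block at $t$} is a copy of the box of a chain starting at $t$, or the range of a witness binder of $t$. A block $I$ at $t$ is a module in $N_t$ with no edge to $N_t\setminus I$. Any block at a position below $t$ that meets $I$ lies in $I$. For copies this follows from their definition, and for ranges from Lemma~\ref{lem:binders}(d).

Put $\varphi_I=t|I$. If $z$ is free in $\varphi_I$ but bound in $\varphi$, then $I$ contains a literal with $z$. By Lemma~\ref{lem:binders}(d,e), all such literals have the same $z$-binder, whose scope contains $I$. Call it a \defn{parameter} of $I$, and read $z$ in $\varphi_I$ as the value of that parameter.

Suppose $w_*\nVdash\varphi$ in some model, under an assignment in $D(w_*)$. Fix $d_0\in D(w_*)$ and a dualizer $\delta$ as in (H1). Free variables of $\varphi$ keep their assigned values, and other variables of $\delta$ with no binder in $N$ get $d_0$. Read the layout from left to right, making the following choices.
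\begin{itemize}
\item \emph{At $o_I$.} Let $w=w_{\lambda(c_I)}$. If $w\nVdash\varphi_I$, choose $w_I\ge w$, and values in $D(w_I)$ for the variables of the chain, so that $w_I$ forces $s|I$ for each hypothesis formula $s$ and does not force $s|I$ for the conclusion $s$. This is possible by induction along the chain and persistence. Otherwise take $w_I=w$ and values $d_0$. Give these values to the binders in $I$ over the variables of the chain.
\item \emph{At a witness binder $b$.} If $w_{\lambda(b)}$ forces the existential formula $\varphi_{R(b)}$, give $b$ a witness in $D(w_{\lambda(b)})$. Otherwise give it $d_0$.
\item \emph{At an existential binder $y$.} Give $y$ the value of $\delta(y)$.
\end{itemize}

\begin{lemma}\label{lem:values}
These choices are well defined, and each binder $b$ has its value in $D(w_{\lambda(b)})$. The parameters of a copy $I$ have values in $D(w_{\lambda(c_I)})$, and those of a range $R(b)$ have values in $D(w_{\lambda(b)})$.
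\end{lemma}
\begin{proof}
We check, by induction along the layout and using \eqref{eq:levels}, that each value needed is already chosen and lies in the right domain. For copies use (F3), for the binders of a chain use (F2), and for existential binders use (H1) and (F1).

Let $b'$ be a parameter of $R(b)$, and let $J$ be the copy containing $b$ of the smallest box containing $f(b)$. Then $R(b)\subseteq J$. If $b'\notin J$, there are arcs $b'\to o_J\to b$. If $b'\in J$, its quantifier $t'$ either belongs to the chain of $J$, or is negative with $f(b)\in\hd(t')$. In the first case the value was chosen at $o_J$. If $t'$ is a negative $\forall$, then $b'$ is adjacent to $b$ by Lemma~\ref{lem:binders}(a), and (F4) gives $b'\to b$. If $t'$ is a negative $\exists$, then $b\in R(b')$ and Lemma~\ref{lem:early} applies.
\end{proof}

By construction, $\ell\preceq\ell'$ implies $w_\ell\le w_{\ell'}$.

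\subsection{Proof of the Soundness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
For a literal $v$, evaluate the atom of $\varphi$ at $f(v)$ using the values of the binders of $v$. Call $v$ \defn{bad} if it is over an input and this atom holds at $w_{\lambda(v)}$, or over an output and the atom does not hold there. An atom with arguments outside a domain does not hold at that world. No literal labelled $1$ is bad. Linked literals evaluate to the same atom, so by (F1) and persistence they are not both bad. Lemma~\ref{lem:avoid} gives a maximal clique $Q$ with no bad literal and no universal binder.

By Lemma~\ref{lem:binders}(e), for each bound variable $z$ of $\varphi$ at most one $z$-binder has a scope meeting $Q$. Assign its value to $z$, or $d_0$ if there is none. Say $Q$ \defn{meets} $t$ if $Q_t\ne\emptyset$. It meets exactly one child of each sum it meets and, by Lemma~\ref{lem:clique}, both children of each product it meets.

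Let $U_t$ be the union of $Q_t$ and all blocks at or below $t$ that meet $Q$. Let $\theta_t$ be $t|U_t$ under the assignment just made. Lemma~\ref{lem:binders}(d) gives:
\begin{equation}\label{eq:meets}
\text{if }b\notin N_t\text{ binds a literal of }U_t,\text{ then }S(b)\text{ meets }Q_t .
\end{equation}
In particular, if a block $I$ at $t$ meets $Q$, then $U_t=I$ and $\theta_t$ is $\varphi_I$ with the same parameter values.

For positive $t$, let $E_t$ consist of the ports of the items that meet $Q$ and have image in $\ex(t)$. For negative $t$, let $H_t=\{h\in U_t:f(h)\in\hd(t)\}$. If $Q$ meets $t$ then $H_t\neq\emptyset$, by induction on $t$.

Consider a position $t$ met by $Q$ that is neither a variable nor a non-initial member of a chain. Say $t$ \defn{fails at level $\ell$} if the free variables of $\theta_t$ have values in $D(w_\ell)$ and either
\begin{itemize}
\item $t$ is positive, $w_\ell\nVdash\theta_t$, and $\lambda(u)\preceq\ell$ for all $u\in E_t$; or
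\item $t$ is negative, $w_\ell\Vdash\theta_t$, and $\ell\preceq\lambda(h)$ for all $h\in H_t$.
\end{itemize}
The root fails at $*$, by monotonicity and (F5). If an atom fails, its literal in $Q$ is bad, by persistence and \eqref{eq:meets}. So we reach a contradiction by showing that whenever an inner position $t$ fails at $\ell$, some position below it fails.

\emph{$\wedge$ and $\vee$.} If $t$ is a sum, the child met by $Q$ fails at $\ell$. If $t$ is a product, both children are met and one of them fails at $\ell$.

\emph{Positive $\exists$.} The binder $y\in Q_{t_1}$ belongs to $E_t$, so its value is in $D(w_\ell)$. Hence $t_2$ fails at $\ell$.

\emph{Negative $\imp$ and $\forall$.} Every $u\in E_{t_1}$ has an arc (F4) to every $h\in H_t=H_{t_2}$. The required adjacency holds because $Q$ is a clique and blocks are modules. Since $H_t\ne\emptyset$, the levels $\lambda(u)$ and $\ell$ are pairwise comparable. Their maximum $\ell'$ satisfies $\ell'\preceq\lambda(h)$ for all $h\in H_{t_2}$. For $\imp$, either $w_{\ell'}\nVdash\theta_{t_1}$ or $w_{\ell'}\Vdash\theta_{t_2}$, so a child fails at $\ell'$. For $\forall$, the binder in $Q_{t_1}$ has its value in $D(w_{\ell'})$, so $t_2$ fails at $\ell'$.

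\emph{Negative $\exists$.} If no range at $t$ meets $Q$, then by \eqref{eq:meets} the variable is not free in $\theta_{t_2}$, and $t_2$ fails at $\ell$. Otherwise $U_t=R(b)$ for a witness binder $b\in H_t$. Then $w_{\lambda(b)}\Vdash\varphi_{R(b)}$, so $b$ was given a witness. By monotonicity and Lemma~\ref{lem:early}, $t_2$ fails at $\lambda(b)$.

\emph{The start of a chain.} Here $U_t$ is a copy $I$, and $c_I\in E_t$. By persistence $w_{\lambda(c_I)}\nVdash\varphi_I$, so $w_I$ was chosen to refute the chain. The clique $Q$ meets exactly one hypothesis or conclusion $s$ of the chain, and $s$ is not a variable.

Suppose a variable of the chain is free in $\theta_s$, and let $b$ bind it in a literal of $U_s$. The module $R(b)\subseteq N_t$ meets $I$, so $b\in I$. By \eqref{eq:meets}, the variable therefore has the value chosen at $o_I$. Now monotonicity shows that $s$ fails at level $I$, using (F2) if $s$ is a hypothesis and (F5) if it is the conclusion.
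\end{proof}

\section{Proof of the Completeness Theorem}\label{sec:complete}

We use the following form of \LJ, where $\alpha$ is an atom other than $\top,\bot$, and $x$ is not free in the conclusion of a rule that binds it.
\[
\frac{}{\alpha\vdash\alpha}\qquad
\frac{}{\bot\vdash C}\qquad
\frac{}{\vdash\top}\qquad
\frac{\Gamma\vdash C}{\Gamma,A\vdash C}\,\mathsf W\qquad
\frac{\Gamma,A,A\vdash C}{\Gamma,A\vdash C}\,\mathsf C
\]
\[
\frac{\Gamma,A,B\vdash C}{\Gamma,A\wedge B\vdash C}\,{\wedge}\mathsf L\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\wedge B}\,{\wedge}\mathsf R\qquad
\frac{\Gamma\vdash A_i}{\Gamma\vdash A_1\vee A_2}\,{\vee}\mathsf R
\]
\[
\frac{\Gamma,A\vdash C\quad\Delta,B\vdash C}{\Gamma,\Delta,A\vee B\vdash C}\,{\vee}\mathsf L\qquad
\frac{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\imp B\vdash C}\,{\imp}\mathsf L\qquad
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\imp B}\,{\imp}\mathsf R
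\]
\[
\frac{\Gamma,A[r/y]\vdash C}{\Gamma,\forall y\,A\vdash C}\,{\forall}\mathsf L\qquad
\frac{\Gamma\vdash A}{\Gamma\vdash\forall x\,A}\,{\forall}\mathsf R\qquad
\frac{\Gamma,A\vdash C}{\Gamma,\exists x\,A\vdash C}\,{\exists}\mathsf L\qquad
\frac{\Gamma\vdash A[r/y]}{\Gamma\vdash\exists y\,A}\,{\exists}\mathsf R
\]
The boxed fograph of a sequent is the union of those of its formulas, with the antecedent formulas taken negatively. Flow graphs are defined as before. We temporarily allow two succedent formulas when treating ${\vee}\mathsf L$, and rename bound variables apart as needed.

\subsection{Expansions}

An \defn{expansion} of a position $t$ is a graph mapping to $M_t$, with labels lifted from the target, formed as follows:
\begin{itemize}
\item for a variable, a single vertex; for an atom, a non-empty edgeless graph;
\item for a sum that is a quantifier, the union of expansions of both children;
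\item for any other sum, an expansion of one child, or the union of expansions of both;
\item for a product, a non-empty union of joins $e_1\times e_2$, with $e_i$ an expansion of $t_i$.
\end{itemize}
An expansion of a sequent is a non-empty union of expansions of some of its formulas. The other formulas are \defn{unused}.

\begin{lemma}\label{lem:expansion}
An expansion of a sequent is a fograph, and its map is a skew bifibration that respects boxes. The copies of the box of a chain are the expansions of its first position used in the construction. A binder added to an expansion $e$ of the body of its quantifier binds exactly the literals of $e$ containing its variable.
\end{lemma}
\begin{proof}
The map is a label-preserving homomorphism, and we construct skew liftings inductively. The only new case is a vertex of $e_1$ in a join $e_1\times e_2$, with an edge to $w\in M_{t_2}$, or symmetrically. Take any vertex of $e_2$. Either its image is not adjacent to $w$, or it has a skew lifting in $e_2$ with that property.

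Call each expansion of a sum, and each join $e_1\times e_2$ for a product, a \defn{piece} of that position. Pieces, and the expansions used to form them, are modules. Two different pieces of one position lie in different joins $K,K'$ of a single expansion of a product. These joins are components of a disconnected module, so they are strong.

The scope of a binder $b$ contains its piece $b+e$ or $b\times e$: otherwise it would lie within that piece and overlap the module $e$. By the previous paragraph it meets no other piece of the same quantifier. Since $e$ contains a literal, this gives the fograph condition, the type of $b$, and the assertions about binding. Finally, two pieces of the first position of a chain are non-adjacent, and the one in $K$ is adjacent to the other half of $K$, while the one in $K'$ is not. So these pieces are the copies.
\end{proof}

Consider an expansion $N$ with links and a dualizer $\delta$. Its \defn{$\delta$-leaps} are the links and the pairs $\{x,y\}$ with $x$ universal and occurring in $\delta(y)$. Call it \defn{good} if
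\begin{itemize}
\item[(G1)] no disjoint union of $\delta$-leaps induces a matching in $N$;
\item[(G2)] the flow graph, with $\delta$-leaps in place of leaps, has a layout $L\;\fin$.
\end{itemize}
Every leap is a $\delta$-leap, so a good expansion is an intuitionistic combinatorial proof.

\subsection{Interpreting the rules}

We attach a good expansion to each sequent of a derivation. The operations on the underlying graphs are essentially those of \cite[\S11.1]{Hug19}; the new task is to maintain $L$. By \eqref{eq:levels}, a node with an arc to $\fin$ has level $*$. Its arc can therefore be redirected to any node appended after $L$.

\begin{itemize}
\item \emph{Axioms.} For $\alpha\vdash\alpha$ take two linked literals, with the input first. For the other two take one literal labelled $1$.

\item \emph{$\mathsf W$, ${\wedge}\mathsf L$, ${\vee}\mathsf R$.} Nothing changes. The same holds for any one-premise rule whose active formulas are all unused.

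\item \emph{${\forall}\mathsf L$, ${\exists}\mathsf R$.} Join a new binder $y$ to the expansion of the active formula, and put $\delta(y)=r$. Since $r$ contains no bound variable, $y$ is in no $\delta$-leap, so (G1) persists. All new arcs start at $y$. Use the order $y\,L$.

\item \emph{${\exists}\mathsf L$.} Add an isolated binder $x$, which cannot belong to a set inducing a matching. All new arcs start at $x$. Use the order $x\,L$.

\item \emph{${\imp}\mathsf R$, ${\forall}\mathsf R$.} For ${\forall}\mathsf R$, add an isolated binder $x$. There is a new copy $I$. If the old succedent started a chain with a copy $J$, then $I$ replaces $J$, so erase $o_J$ and $c_J$ from $L$. Use the order $o_I\,L\,c_I$, or $o_I\,x\,L\,c_I$. No arc enters $o_I$. The arcs into $c_I$ come from $o_I$ and from nodes that had arcs to $\fin$ or $c_J$, and none escapes a bracket.

\item \emph{${\wedge}\mathsf R$, ${\imp}\mathsf L$, ${\vee}\mathsf L$.} If an active formula $A$ or $B$ is unused, keep only the expansion of that premise. Otherwise take $N_1+N_2$, join the expansions $P_1,P_2$ of $A$ and $B$, and take the union of the dualizers.

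Suppose $W$ violates (G1). No $\delta$-leap joins $N_1$ to $N_2$, so $|W\cap N_1|$ is even. If $W$ meets both $P_1$ and $P_2$, it meets each in one vertex and these two are matched, making $|W\cap N_1|$ odd. Otherwise some $W\cap N_i$ violates (G1) in $N_i$. So (G1) holds.

Use the order $L_1L_2$. New arcs arise only for ${\imp}\mathsf L$, where they go from nodes of $L_1$ that had arcs to $\fin$ to nodes of $L_2$. For ${\vee}\mathsf L$, finish by contracting the two succedents as in the next case.

\item \emph{Contraction, on either side.} Call a position \defn{outer} if no product lies above it. Take the union of the two expansions. For each outer quantifier that is a sum, identify its two binders if both are present, and identify their variables in $\delta$. This gives an expansion with a dualizer. The identified binders are isolated, so (G1) persists.

The two copies of an outer box become one, and other copies are unaffected. We adjust $L$, treating outer boxes from the outside in. Let $I,I'$ be the two copies, with $I$ first. By (F5), their closers have arcs to the same node: either $\fin$, or the closer of the already merged copy around them. So their intervals have the same parent level. The arc from $c_I$ is the only arc leaving $[o_I,c_I]$, so we may slide this interval right until it directly precedes $o_{I'}$. Erase $c_I$ and $o_{I'}$, transferring their arcs to $c_{I'}$ and $o_I$. Arcs into $o_{I'}$ start before the moved interval, so we again have a layout.

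Lastly, put each identified binder directly after the opener of the smallest copy containing it, or first if there is none. The only arcs into it come from that opener and those around it. Its outgoing arcs remain legal, since it now comes earlier and at a level no deeper than before.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The construction gives a good expansion of $\vdash\varphi$, and each inference adds at most two vertices.
\end{proof}

\section{Polynomial-time verification}

Layouts involve choices. For instance, $\neg\neg p\imp(\neg\neg q\imp\neg\neg(p\wedge q))$ has a proof with source $(\bar p\times1)+(\bar q\times1)+(p\times q\times1)$, in which the intervals of $\{\bar p\}$ and $\{\bar q\}$ must be nested, and either may be outside. We show that such choices can be made efficiently in any bracketed digraph $X$.

A subset of $X$ inherits the arcs and brackets with both ends in it, and layouts restrict to subsets. Components are taken with directions ignored. For a bracket $o\to c$, let $Y$ consist of $c$ and those components of $X-c$ that contain an in-neighbour of $c$. The bracket \defn{splits} if $o$ is a source and $Y$ contains no out-neighbour of $c$. In that case every arc between $Y$ and $X-Y$ starts at $c$, so every bracket lies within $Y$ or within $X-Y$. In $Y-o$, the node $c$ is a sink belonging to no bracket.

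\begin{lemma}\label{lem:split}
\textup{(a)} If a layout of $X$ begins with the opener of $o\to c$, then this bracket splits, $Y\subseteq[o,c]$, and the restriction to $Y-o$ ends with $c$.

\textup{(b)} If $o\to c$ splits, $L$ is a layout of $Y-o$ ending with $c$, and $L'$ is a layout of $X-Y$, then $o\,L\,L'$ is a layout of $X$.
\end{lemma}
\begin{proof}
(a) No arc enters the initial segment $[o,c)$, and all arcs leaving it end at $c$. It is therefore a union of components of $X-c$, containing all in-neighbours of $c$ and no out-neighbour.

(b) The only arcs from $o\,L$ to $L'$ start at its last node $c$, so they escape no bracket.
\end{proof}

The next lemma lets us discard a splitting bracket that cannot come first.

\begin{lemma}\label{lem:shrink}
Suppose $o\to c$ splits and $Y$ has a layout, but no layout of $Y-o$ ends with $c$. Form $X'$ by replacing $Y$ with a new bracket $o'\to c'$, together with arcs from $o'$ to the out-neighbours of $c$. Then $X$ has a layout if and only if $X'$ does. The same holds for layouts ending with a given node $g\notin Y$.
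\end{lemma}
\begin{proof}
Take a layout of $X$ and restrict it to $Y-o$. If the sink $c$ lay in no interval of this restriction, it could be moved to the end. So $o_1<c<c_1$ for some bracket of $Y-o$, and all out-neighbours of $c$ lie between $c$ and $c_1$. Delete all of $Y$ except $o_1,c_1$, and rename these $o',c'$. If a new arc $o'\to v$ escaped a bracket, so would $o_1\to c_1$. We thus have a layout of $X'$.

Conversely, take layouts of $X'$ and $Y$, and write the latter as $P\,c\,S$. Substitute $P\,c$ for $o'$ and $S$ for $c'$. All arcs point forward, and we need only compare arcs and brackets that involve both $Y$ and $X-Y$.

Suppose an arc from $Y$ escapes a bracket of $X-Y$. It goes from $P\,c$ to $S$, or from $c$ to some $v\notin Y$. Then $o'\to c'$ or $o'\to v$ escapes that bracket in $X'$. Suppose instead that an arc $u\to v$ with $v\notin Y$ escapes a bracket of $Y$. Then $u=c$ or $u\notin Y$, and the bracket opens in $P$ and closes in $S$. So $o'\to v$ or $u\to v$ escapes $o'\to c'$ in $X'$. Both cases are impossible.

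Both constructions keep a last node $g\notin Y$ last.
\end{proof}

Let $g$ be a sink of $X$ belonging to no bracket. Define the procedure $\mathsf{Test}(X,g)$ as follows.
\begin{enumerate}
\item Delete the components not containing $g$. If only $g$ remains, answer yes.
\item If some source is not an opener, delete it and return to step 1.
\item If no bracket splits with $g\notin Y$, answer no.
\item Choose such a bracket and call $\mathsf{Test}(Y-o,c)$. If the answer is yes, delete $Y$. Otherwise replace $X$ by the digraph $X'$ of Lemma~\ref{lem:shrink}. Return to step 1.
\end{enumerate}

\begin{lemma}\label{lem:test}
$\mathsf{Test}$ runs in polynomial time on all inputs. If $X$ has a layout, it answers yes exactly when $X$ has a layout ending with $g$.
\end{lemma}
\begin{proof}
Call a bracket \defn{live} if its closer has an out-neighbour. The bracket chosen in step 4 is live, since $X$ is connected and $g\notin Y$. The live brackets of the recursive call are other live brackets of $X$ lying in $Y$. After the call, all brackets of $Y$ disappear. The new bracket is not live, and no operation makes a bracket live. By induction, the number of executions of step 4, including those in nested calls, is at most the number of live brackets of the input. Steps 1 and 2 only delete nodes, and step 4 does not increase their number. So the running time is polynomial.

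Suppose $X$ has a layout. Every digraph that arises then has one too, by restriction and Lemma~\ref{lem:shrink}, so by induction the recursive calls answer correctly. Steps 1 and 2 preserve the existence of a layout ending with $g$, since the deleted nodes can be put first. Step 4 preserves it by Lemmas~\ref{lem:split}(b) and~\ref{lem:shrink}. At step 3 all sources are openers. If a layout ends with $g$, Lemma~\ref{lem:split}(a) applied to its first node gives a splitting bracket with $g\notin Y$. So a negative answer is correct.
\end{proof}

\begin{theorem}\label{thm:ptime}
Given a boxed fograph and a map to it from a linked graph, one can decide in polynomial time whether the map is an intuitionistic combinatorial proof, and if so construct a layout.
\end{theorem}
\begin{proof}
By (H2) we can check that the map is a combinatorial proof and compute its dependencies. It is then straightforward to compute the copies, check that boxes are respected, and construct the flow graph $X$.

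We build a layout ending with $g=\fin$ recursively. If $X=\{g\}$, output $g$. If a source other than $g$ is not an opener, output it and continue with the rest. Otherwise search for a splitting bracket with $g\notin Y$ for which $\mathsf{Test}(Y-o,c)$ says yes. Output $o$, then the result for $(Y-o,c)$, then the result for $(X-Y,g)$.

If the required layout exists, Lemmas~\ref{lem:split} and~\ref{lem:test} show that the search always succeeds and the output is a layout. The recursive calls are on disjoint smaller sets, so the procedure takes polynomial time on every input. Reject if a search fails or the output is not a layout.
\end{proof}

Intuitionistic combinatorial proofs are therefore a proof system in the sense of Cook and Reckhow \cite{CR79}.

\section{Conclusion and related work}

We have extended the soundness and completeness theorem of \cite{Hug19} to intuitionistic first-order logic, answering the question raised in its final section. The proofs are a polynomial-time recognizable subclass of the classical ones.

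The closest earlier work is that of Heijltjes, Hughes and Stra\ss burger \cite{HHS19} on propositional conjunction and implication. Our arrows are a variant of the edges of their arenas. For that fragment they also obtain polynomial sequentialization, local canonicity and, in \cite{HHS22}, normalization. For classical first-order logic, Hughes, Stra\ss burger and Wu \cite{HSW21} show that every combinatorial proof is the image of a syntactic proof. We do not prove analogues of these results, nor that our proofs coincide with those of \cite{HHS19} on their fragment. Sequentialization and a direct cut elimination procedure remain open for the present system.

Directing a proof from inputs to outputs goes back to Lamarche's essential nets \cite{Lam08}. Bellin \cite{Bel97} gives nets for full intuitionistic linear logic, and Bellin and Heijltjes \cite{BH18} combine Lamarche's criterion with the classical switching criterion. Bra\"uner and de Paiva \cite{BdP26} describe the related view of intuitionistic proofs as classical ones with restricted dependencies. A layout implies Lamarche's kind of domination condition: every path from $o_I$ to $\fin$ passes through $c_I$. With $\bot$ present, domination is not enough, as it holds for the proof of $\neg p\vee\neg\neg p$ in \S\ref{sec:icp}. Acclavio, Heijltjes and Hughes \cite{AHH26} give a polynomial-time criterion without jumps for intuitionistic multiplicative linear logic with its unit. That unit corresponds to $\top$, and their language has no falsity, disjunction or quantifiers.

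Layouts follow the discipline of Fitch's subordinate proofs \cite{Fit52}. Levels play the role of the prefix substitution in Wallen's matrix characterization \cite{Wal90}, which also refines a classical proof by an assignment of worlds, but requires a condition on all paths through a matrix. Removing an outermost component greedily is an idea used for dominance constraints \cite{BDNM04}.

Lemma~\ref{lem:clique} is a form of the preservation of maximal cliques by skew fibrations \cite{Hug06b}. Lemma~\ref{lem:avoid} is essentially the soundness of nicely coloured cographs \cite{Hug06a}, which are related to the nets of Retor\'e \cite{Ret03}. The expansions of \S\ref{sec:complete} are a variant of Miller's expansion trees \cite{Mil87}.

\end{document}
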